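# A short proof of adaptive posterior contraction at analytic densities for Pitman–Yor and normalized inverse-Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scricciolo's adaptation theorem asserts that Pitman–Yor and normalized inverse-Gaussian mixtures of normals recover an analytic density at a nearly parametric rate in every $L^p$-norm. We show that no density satisfies one of its hypotheses, so the theorem as stated is true but empty. We then remove that hypothesis and give a short proof of nearly parametric contraction, based on Markov's polynomial inequality, with no Kullback–Leibler or entropy estimates. It covers every Pitman–Yor prior, and the normalized inverse-Gaussian prior under an integrability condition on the base measure. The power of the logarithm is smaller than the original one when $p\le2$ or the discount parameter is positive. In the other cases it is no larger under further explicit conditions.

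## 1 Introduction

Suppose that a density on the real line is to be estimated from an i.i.d. sample, and that the prior is the law of a random mixture of normals, as proposed by Ferguson [4] and Lo [13]. One would like the posterior to concentrate at a speed dictated by the smoothness of the sampling density, although the prior does not use that smoothness.

For Dirichlet mixtures, Ghosal and van der Vaart [6] obtained a nearly parametric rate when the truth is itself a normal mixture. Following an idea of Rousseau [16], Kruijer *et al.* [11] and Shen *et al.* [18] proved adaptation to Hölder smoothness by correcting the mixing density before discretizing it. The main theorem of Scricciolo [17, Theorem 4.2] concerns analytic densities, all $L^p$-norms, and Pitman–Yor or normalized inverse-Gaussian (N-IG) priors. Its proof builds an infinite series of sinc-smoothed derivatives, repairs the sign of that series on exceptional sets, and carries Kullback–Leibler bounds through several approximations. It ends with entropy estimates and a theorem of Giné and Nickl [8]. The later treatment by Donnet *et al.* [3] relies on the same approach to approximation.

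Our proof has three steps.

1. Monotone tails and Markov's inequality bound the derivatives of the density by the density itself. A truncated backward heat series is then positive everywhere and needs no repair.
2. With high probability the density exceeds $n^{-2}$ at every observation. Prior mass in a sup-norm ball therefore bounds the marginal likelihood directly.
3. One $L^2$ test gives the rates in all norms.

The relation to [17] needs care. The theorem there assumes a summability condition on the derivatives that cannot hold (Proposition 4.1). This proves the theorem exactly as stated, but for no useful reason. Our main result, Theorem 4.1, omits the condition. It falls short of the statement obtained by simply deleting the condition from [17] in two respects:

- For Dirichlet and N-IG priors with $p>2$, our power of $\log n$ can be larger, unless the conditions of Corollary 4.1(iii) hold.
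- For the N-IG prior we assume $\int f_0^{-1/2}\,d\alpha<\infty$. Without such an assumption, the prior mass estimate on which [17] relies is false (Section 7.3).

Several ingredients are borrowed. The scheme of prior mass and tests is that of Ghosal *et al.* [5]. Tests built from kernel estimators come from [8], and are used with the sinc kernel in [17]. The derivative correction is a form of those in [11, 17, 18]. Local moment matching comes from [6, 7], and the sharper count of atoms goes back to Zhang [19]; see also Ma *et al.* [14]. Lemma 6.1 is an inequality of Landau–Kolmogorov type, proved in the manner of Gorny [9].

Section 2 describes the model and Section 3 states a general contraction theorem. The main results are in Section 4 and the prior estimates in Section 5. Section 6 contains the approximation lemmas and the proof of Theorem 4.1. The remaining proofs are in the Appendix.

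### 1.1 Notation

We write $\phi_\sigma$ for the $\mathrm N(0,\sigma^2)$ density, $\phi=\phi_1$, and $\hat f(\omega)=\int e^{i\omega x}f(x)\,dx$. The letter $C$ and the symbols $\lesssim$, $\asymp$ involve constants that depend only on the sampling density and the prior. Maximum and minimum are $\vee$ and $\wedge$.

## 2 Model description

The model is $f_{F,\sigma}=F*\phi_\sigma$, with $F\sim\Pi$ and $\sigma\sim G$ independent. We impose on $G$ the following assumption.

**(A0)** $G$ has a density $g$ which, for some $s,t\ge0$, positive $C_i,D_i$ and all small $\sigma$, satisfies
$$C_1\sigma^{-s}e^{-D_1\sigma^{-1}\log^t(1/\sigma)}\le g(\sigma)\le C_2\sigma^{-s}e^{-D_2\sigma^{-1}\log^t(1/\sigma)}.$$

The observations $X_1,\dots,X_n$ have law $P_0$ with a continuous density $f_0$, subject to these conditions.

**(a)** *Smoothness:* $\int e^{2(\rho_0|\omega|)^{r_0}}|\hat f_0(\omega)|^2\,d\omega<\infty$ for some $\rho_0>0$ and $r_0\ge1$.

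**(b)** *Monotonicity:* $f_0$ is positive, non-decreasing on some $(-\infty,x_1]$ and non-increasing on some $[x_2,\infty)$, where $x_1\le x_2$.

**(c)** *Tails:* $f_0(x)\le M_0e^{-c_0|x|^\varpi}$ for large $|x|$, with $M_0,c_0,\varpi>0$.

The conditions persist when $r_0$ and $\varpi$ are lowered, and the rates in [17] involve only $r_0\wedge2$ and $\varpi\wedge2$. We therefore take $r_0\in[1,2]$ and $\varpi\in(0,2]$. By the Cauchy–Schwarz inequality, (a) gives
$$\int e^{(\rho_0|\omega|)^{r_0}/2}|\hat f_0(\omega)|\,d\omega<\infty. \tag{2.1}$$
Since $|\omega|^me^{-(\rho_0|\omega|)^{r_0}/2}\le\rho_0^{-m}(2m)^{m/r_0}$, Fourier inversion shows that $f_0$ is bounded and that, for some constant $A$,
$$\|f_0^{(m)}\|_\infty\le(Am^{1/r_0})^m,\qquad m\ge1. \tag{2.2}$$

We call $\varepsilon_n$ a *contraction rate in $L^p$* if, for some constant $M$, the posterior probability of $\{\|f_{F,\sigma}-f_0\|_p\ge M\varepsilon_n\}$ tends to zero in $P_0^n$-probability.

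## 3 Posterior contraction rates for Gaussian mixtures

The prior $\Pi$ enters through a single estimate.

**Theorem 3.1.** *Assume (a), (c) and (A0). Suppose that, for some $\kappa>1$ and all large $n$,*
$$(\Pi\times G)\big(\|f_{F,\sigma}-f_0\|_\infty\le n^{-3}\big)\ge\exp\big(-C(\log n)^{\kappa-1/2}\big). \tag{3.1}$$
*Then $n^{-1/2}(\log n)^{\chi_p}$ is a contraction rate in $L^p$, where*
$$\chi_p=\begin{cases}\kappa/2+(1/p-1/2)/\varpi,&1\le p\le2,\\ (1-1/p)\,\kappa,&2\le p\le\infty.\end{cases} \tag{3.2}$$

The proof is in Section 7.1.

## 4 Posterior rates for specific priors on the mixing distribution

### 4.1 The priors

Let $\alpha$ be a finite measure and $\bar\alpha=\alpha/\alpha(\mathbb R)$.

**(A1)** $\alpha$ has a positive continuous density, proportional to $e^{-b|\theta|^\delta}$ for large $|\theta|$, with $b>0$ and $\delta\in(0,2]$.

The *Pitman–Yor process* $\mathrm{PY}(c,d,\bar\alpha)$, with $0\le d<1$ and $c>-d$, is $F=\sum_jW_j\delta_{Z_j}$ with $W_j=V_j\prod_{i<j}(1-V_i)$. Here $V_j\sim\mathrm{Beta}(1-d,c+jd)$ and $Z_j\sim\bar\alpha$ are all independent [10, 15]. The case $d=0$ is the Dirichlet process.

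The *N-IG process* [12] is $F=\xi/\xi(\mathbb R)$, where $\xi=\sum z\delta_\theta$ and the pairs $(z,\theta)$ form a Poisson process with intensity $(2\pi)^{-1/2}z^{-3/2}e^{-z/2}\,dz\,\alpha(d\theta)$. For measurable $v\ge0$, and also for $v\equiv-1/2$,
$$\mathrm E\exp\Big(-\int v\,d\xi\Big)=\exp\Big(-\int(\sqrt{1+2v}-1)\,d\alpha\Big). \tag{4.1}$$

### 4.2 Adaptive estimation of analytic densities

The bandwidth used in the proof is governed by an exponent $\beta>0$ such that, for some constant $C_0$,
$$|f_0^{(j)}(x)|\le(C_0m^\beta)^j\,\big(f_0(x)+e^{-m}\big)\qquad\text{for all }x\text{ and all integers }1\le j\le m. \tag{4.2}$$
This is not an extra assumption: by Lemma 6.1, conditions (a) and (b) imply it with $\beta=1+1/r_0$.

**Theorem 4.1.** *Assume (a)–(c), (A0) and (A1). Let $F\sim\mathrm{PY}(c,d,\bar\alpha)$, or let $F$ be an N-IG process with $\int f_0^{-1/2}\,d\alpha<\infty$. Let $\beta$ be $1+1/r_0$, or any other exponent for which (4.2) holds, and put*
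$$\kappa=1+\beta+1/\varpi+(1\vee\delta/\varpi).$$
*Then, for every $p\in[1,\infty]$, the sequence $n^{-1/2}(\log n)^{\chi_p}$, with $\chi_p$ as in (3.2), is a contraction rate in $L^p$.*

Unlike [17], we need neither $t\ge1/2$ nor a bound on the upper tail of $G$.

### 4.3 The original statement

Put $\zeta=1/\varpi+1/r_0$ and $\psi=\frac12+\big[\frac t2\vee\zeta(1+1_{\{d>0\}})\big]$, reading $d=0$ for the N-IG process. Theorem 4.2 of [17] asserts the rates
$$\varepsilon_{n,1}=n^{-1/2}(\log n)^{1/2+2(1+1/\delta)\psi},\qquad \varepsilon_{n,p}=n^{-1/2}(\log n)^{(2-1/p)\psi}\quad(2\le p\le\infty),$$
and $\varepsilon_{n,p}=\varepsilon_{n,1}\vee\varepsilon_{n,2}$ for $1<p<2$. (The last range is misprinted there as $(0,1)$, as its proof shows.)

**Corollary 4.1.** *Under the assumptions of Theorem 4.1, $\varepsilon_{n,p}$ is a contraction rate in $L^p$ in each of the following cases:*

*(i) $1\le p\le2$;*

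*(ii) $1\le p\le\infty$ and $d>0$;*

*(iii) $1\le p\le\infty$, (4.2) holds with $\beta=1/r_0$, and $\delta\le1+\varpi/r_0$.*

*In cases (i) and (ii), the rate of Theorem 4.1 is strictly faster.*

*Proof.* Take $\beta=1+1/r_0$. Then $\kappa\le2+1/r_0+3/\varpi\le1+3\zeta<3\psi$. Hence $\chi_2<3\psi/2$, and $\chi_p<2\psi$ for all $p\le2$, which gives (i). For $p\ge2$ it suffices that $\kappa\le2\psi$. In case (ii), $\kappa<1+4\zeta\le2\psi$. In case (iii), take $\beta=1/r_0$. Then $1\vee\delta/\varpi\le\zeta$, so $\kappa\le1+2\zeta\le2\psi$. ∎

**Remark 4.1.** The restriction on $\delta$ in (iii) holds whenever $\delta\le\varpi$, an inequality used tacitly in [17] to bound the base measure of small intervals. The condition $\beta=1/r_0$ holds for the logistic and hyperbolic secant densities with $r_0=1$, by Cauchy's estimates. It also holds for $\phi$ with $r_0=2$. Indeed, $|\phi^{(j)}(x)|\le(|x|+\sqrt m)^j\phi(x)$ for $j\le m$, and the right side decreases in $|x|$ beyond $2\sqrt m$. By scaling and averaging, it holds for all normal location mixtures.

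Besides (a)–(c), the theorem in [17] assumes that $f_0$ is analytic and that
$$\sum_{j\ge1}\mathrm E_0\left|\frac{f_0^{(j)}(X)}{C_{0j}f_0(X)}\right|^{r_0/j}<\infty, \tag{4.3}$$
where the numbers $C_{0j}^{r_0/j}$ are bounded away from $0$ and $\infty$.

**Proposition 4.1.** *No bounded analytic probability density satisfies (4.3). Consequently, Theorem 4.2 of [17] holds as stated, for all its priors and parameter values.*

The proof is in Section 7.2. Neither Theorem 4.1 nor Corollary 4.1 uses this proposition.

## 5 Prior estimates

In this section $a\ge1$, $\theta_1,\dots,\theta_N\in[-a,a]$, $0<\varepsilon<1/(2N)$, and
$$L=N\big(\log(1/\varepsilon)+a^\delta\big).$$
By (A1), $\bar\alpha([\theta_j-\varepsilon,\theta_j+\varepsilon])\ge\varepsilon e^{-Ca^\delta}$. So independent $Z_j\sim\bar\alpha$ satisfy
$$\mathrm P\Big(\max_{j\le N}|Z_j-\theta_j|\le\varepsilon\Big)\ge e^{-CL}. \tag{5.1}$$

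### 5.1 Pitman–Yor process

**Lemma 5.1.** *Let $(p_1,\dots,p_N)$ be a probability vector. With probability at least $e^{-CL}$,*
$$\sum_{j\le N}|W_j-p_j|+\sum_{j>N}W_j\le5N\varepsilon\qquad\text{and}\qquad\max_{j\le N}|Z_j-\theta_j|\le\varepsilon.$$

*Proof.* The density of $V_j$ is at least $c_1(1-v)^{c+Nd}$ for $j\le N$, where $c_1=1/B(1-d,c+d)$. The map $(V_j)_{j\le N}\mapsto(W_j)_{j\le N}$ is triangular with Jacobian at most one, and $\prod_{j\le N}(1-V_j)=1-\sum_{j\le N}W_j$. Hence $(W_j)_{j\le N}$ has density at least $c_1^N(1-\sum_j w_j)^{c+Nd}$ on the simplex.

Consider the box $0<w_j-(1-2N\varepsilon)p_j<\varepsilon$, $j\le N$. On it, $1-\sum_j w_j\in[N\varepsilon,2N\varepsilon]$ and $\sum_j|w_j-p_j|\le3N\varepsilon$. Its probability is at least $c_1^N\varepsilon^{c+Nd}\varepsilon^N$. Combine this with (5.1), using independence. ∎

### 5.2 Normalized inverse-Gaussian process

**Lemma 5.2.** *One can write $\xi=\xi_0+\xi_1$, with $\xi_0$ and $\xi_1$ independent random measures, so that the following holds for all $N,a,\varepsilon,\theta_j$ as above and all $q_1,\dots,q_N\ge0$. With probability at least $\exp(-\sum_jq_j-CL)$,*
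$$\xi_1=\sum_{j\le N}S_j\delta_{Z_j},\qquad\text{where } |S_j-q_j|\le\varepsilon\text{ and }|Z_j-\theta_j|\le\varepsilon\text{ for all }j.$$

*Proof.* The function $z^{-3/2}e^{z/2}$ is smallest at $z=3$, which gives $(2\pi)^{-1/2}z^{-3/2}e^{-z/2}\ge e^{-z}/3$. Split the Poisson process into two independent ones, of which the second has intensity $\frac13e^{-z}\,dz\,\alpha(d\theta)$.

Then $\xi_1$ has a Poisson$(\alpha(\mathbb R)/3)$ number of atoms, with independent standard exponential masses $S_j$ and locations $Z_j\sim\bar\alpha$. That number equals $N$ with probability at least $e^{-CN}N^{-N}\ge e^{-CN}\varepsilon^N$. Also $\mathrm P(q_j\le S_j\le q_j+\varepsilon)\ge\varepsilon e^{-q_j-1}$. Now apply (5.1). ∎

## 6 Approximation results and proof of Theorem 4.1

We use Markov's inequality [2, Theorem 5.1.8]: a polynomial $q$ of degree at most $m$ satisfies, on any compact interval $I$,
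$$\sup_I|q'|\le\frac{2m^2}{|I|}\sup_I|q|. \tag{6.1}$$

**Lemma 6.1.** *Conditions (a) and (b) imply (4.2) with $\beta=1+1/r_0$.*

*Proof.* Let $B=\|f_0\|_\infty/\min_{[x_1,x_2]}f_0\ge1$ and fix $x$. By (b), $f_0\le Bf_0(x)$ on one of the two half-lines with endpoint $x$. In that half-line, take the interval $I$ with endpoint $x$ and length $m^{1-1/r_0}/(e^2A)$.

Let $q$ be the Taylor polynomial of $f_0$ at $x$ of degree $m-1$. By (2.2), $|f_0-q|\le(m/e^2)^m/m!\le e^{-m}$ on $I$. For $j<m$, applying (6.1) $j$ times gives
$$|f_0^{(j)}(x)|=|q^{(j)}(x)|\le(2e^2Am^{1+1/r_0})^j\big(Bf_0(x)+e^{-m}\big).$$
For $j=m$, (2.2) gives the bound $(eAm^{1/r_0})^me^{-m}$. Thus $C_0=2e^2AB$ works. ∎

From now on the assumptions of Theorem 4.1 are in force, $m$ is a large even integer, and
$$\varepsilon=e^{-m},\qquad\sigma=(C_0m^\beta)^{-1},\qquad a=(2m/c_0)^{1/\varpi},\qquad\bar f=f_0+\varepsilon.$$
Then (4.2) reads
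$$|\bar f^{(j)}|\le\sigma^{-j}\bar f,\qquad1\le j\le m. \tag{6.2}$$
By (c), $f_0(x)\le\varepsilon$ for $|x|\ge a$, and $P_0(|X|>a)\le\varepsilon$. Also $a\gtrsim\sqrt m$, since $\varpi\le2$.

**Lemma 6.2.** *The function $h=\sum_{0\le k<m/2}\frac{(-\sigma^2/2)^k}{k!}\bar f^{(2k)}$ satisfies*
$$\bar f/3\le h\le2\bar f,\qquad\|h*\phi_\sigma-f_0\|_\infty\le2\varepsilon,\qquad\Big|\int_{-a}^ah-1\Big|\lesssim a\varepsilon.$$

*Proof.* By (6.2), $|h-\bar f|\le(\sqrt e-1)\bar f\le\frac23\bar f$, which is the first claim.

Put $l=m/2$ and $h_v=\sum_{k<l}(-v)^k\bar f^{(2k)}/k!$. By the heat equation and telescoping,
$$\partial_v\big(h_v*\phi_{\sqrt{2v}}\big)=(\partial_vh_v+h_v'')*\phi_{\sqrt{2v}}=\frac{(-v)^{l-1}}{(l-1)!}\,\bar f^{(m)}*\phi_{\sqrt{2v}}.$$
Integrating over $0<v<\sigma^2/2$ and using (6.2) gives $\|h*\phi_\sigma-\bar f\|_\infty\le\|\bar f\|_\infty/(2^ll!)\le\varepsilon$. This proves the second claim.

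The third follows from $\int_{-a}^a\bar f=1+O(a\varepsilon)$ and, for $1\le k<l$,
$$\Big|\int_{-a}^a\bar f^{(2k)}\Big|=\big|\bar f^{(2k-1)}(a)-\bar f^{(2k-1)}(-a)\big|\le4\varepsilon\sigma^{1-2k}.\qquad∎$$

We now discretize $h$, allowing a small part $\mu$ of the mixing measure to be prescribed. For the Pitman–Yor process we take $\mu=0$. For the N-IG process, $\mu$ absorbs $\xi_0$.

**Lemma 6.3.** *There is an integer $N\asymp a\sqrt m/\sigma$ with the following property. For every measure $\mu\ge0$ with $\int f_0^{-1}d\mu\le\sigma/(66m^2)$, there is $\nu=\sum_{j\le N}p_j\delta_{\theta_j}$, with $p_j\ge0$ and $|\theta_j|\le a$, such that*
$$\|(\mu+\nu)*\phi_\sigma-f_0\|_\infty\lesssim\varepsilon/\sigma,\qquad|(\mu+\nu)(\mathbb R)-1|\lesssim a\varepsilon.$$

*Proof.* Partition $[-a,a]$ into intervals with lengths between $\sigma\sqrt m/10$ and $\sigma\sqrt m/5$. Let $N$ be $m$ times their number, and let $J$ be one of them.

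*Positivity.* Let $q$ be a polynomial of degree less than $m$ that is non-negative on $\bar J$. For $\theta\in J$, choose a closed interval $I\subseteq\bar J$ of length $\sigma$ containing $\theta$. By (6.1), $q\ge\frac12\max_Iq$ on a subinterval of $I$ of length $\sigma/(4m^2)$. By (6.2), $|(\log\bar f)'|\le1/\sigma$, so $h\ge f_0(\theta)/(3e)$ on $I$. Therefore
$$\int_Jqh\ge\frac{\sigma}{24e\,m^2}\,f_0(\theta)\,q(\theta).$$
Divide by $f_0(\theta)$ and integrate with respect to $\mu$ over $J$. Since $24e<66$, we get $\int_Jq\,d\mu\le\int_Jqh$.

*Moment matching.* The convex cone generated by the vectors $(1,\theta,\dots,\theta^{m-1})$, $\theta\in\bar J$, has a compact base and is therefore closed. By the last inequality and the separation theorem, it contains the vector of moments of orders $0,\dots,m-1$ of $h\,d\theta-d\mu$ on $J$. By Carathéodory's theorem, this vector is a non-negative combination of $m$ generators.

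So there is a measure $\nu_J\ge0$ with at most $m$ atoms in $\bar J$ such that $\mu|_J+\nu_J$ and $h1_J\,d\theta$ have the same moments of orders less than $m$. Put $\nu=\sum_J\nu_J$.

*Error.* Fourier inversion gives $\|\phi^{(m)}\|_\infty\le(m-1)!!\le\sqrt{m!}$. Hence, for every $x$, the function $\theta\mapsto\phi_\sigma(x-\theta)$ differs on $\bar J$ from its Taylor polynomial of degree $m-1$ at the midpoint by at most
$$\frac{(\sqrt m/10)^m}{\sigma\sqrt{m!}}\le\frac{(\sqrt e/10)^m}{\sigma}\le\frac\varepsilon\sigma.$$
It follows that $\|(\mu|_J+\nu_J)*\phi_\sigma-(h1_J)*\phi_\sigma\|_\infty\le2(\varepsilon/\sigma)\int_Jh$. Outside $[-a,a]$, we have $h\le4\varepsilon$, and $\mu$ has mass at most $\varepsilon\int f_0^{-1}d\mu\le\varepsilon$. Summing over $J$ and applying Lemma 6.2 gives both claims. ∎

**Proof of Theorem 4.1.** We verify (3.1). Take $m=2\lceil2\log n\rceil$, so that $\varepsilon\le n^{-4}$. The quantity $L$ of Section 5 is then
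$$L=N(m+a^\delta)\asymp m^{\kappa-1/2}.$$
Call a quantity *negligible* if it is $O(m^C\varepsilon)$. Such a quantity is eventually smaller than $n^{-3}$.

For $\sigma'\in[\sigma,\sigma+\varepsilon]$ and $|\theta'-\theta|\le\varepsilon$,
$$\|\phi_{\sigma'}\|_\infty\le1/\sigma,\qquad\|\phi_{\sigma'}(\cdot-\theta')-\phi_\sigma(\cdot-\theta)\|_\infty\lesssim\varepsilon/\sigma^2.$$
So a mixture of bounded total mass changes negligibly in sup-norm if we replace $\sigma$ by $\sigma'$, move atoms by at most $\varepsilon$, or change the mixing measure negligibly in total variation. By (A0),
$$G([\sigma,\sigma+\varepsilon])\ge\exp(-m-Cm^\beta\log^tm)\ge e^{-CL}.$$
It remains to show that $\|F*\phi_\sigma-f_0\|_\infty$ is negligible with $\Pi$-probability at least $e^{-CL}$.

*Pitman–Yor process.* Apply Lemma 6.3 with $\mu=0$, and normalize $\nu$, which is a negligible change. Lemma 5.1 gives the required event.

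*N-IG process.* Let $Y=\int f_0^{-1}d\xi$. By (4.1),
$$\mathrm Ee^{-vY}\ge\exp\Big(-\sqrt{2v}\int f_0^{-1/2}d\alpha\Big)\to1\qquad\text{as }v\downarrow0,$$
so $Y$ is finite almost surely. Fix $y\ge1$ with $\mathrm P(Y\le y)\ge\frac12$, and put $\tau=66ym^2/\sigma$. Since $\xi_0\le\xi$, the measure $\mu=\xi_0/\tau$ meets the hypothesis of Lemma 6.3 with probability at least $\frac12$.

Condition on such a $\xi_0$, take the corresponding $\nu$, and apply Lemma 5.2 with $q_j=\tau p_j$. Because $a\gtrsim\sqrt m$, we have $\sum_jq_j\le2\tau\lesssim Nm\le L$. So the event of that lemma has conditional probability at least $e^{-CL}$.

On this event, $\xi/\tau$ arises from $\mu+\nu$ by moving atoms by at most $\varepsilon$ and changing masses by at most $N\varepsilon$ in total. In particular, its total mass differs negligibly from one. Normalizing it to obtain $F$ is one more negligible change.

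Thus (3.1) holds for both priors, and Theorem 3.1 applies. ∎

## 7 Appendix

### 7.1 Proof of Theorem 3.1

Write the right side of (3.1) as $e^{-K}$.

*Marginal likelihood.* By (c), $P_0(f_0(X)<n^{-2})\le n^{-3/2}\int f_0^{1/4}=o(1/n)$. So the event $A_n=\{\min_if_0(X_i)\ge n^{-2}\}$ has probability tending to one. On $A_n$, every $f$ in the ball of (3.1) has $f(X_i)/f_0(X_i)\ge1-1/n$ for all $i$. Hence
$$\int\prod_{i=1}^n\frac{f_{F,\sigma}}{f_0}(X_i)\,d(\Pi\times G)\ge\tfrac14e^{-K}. \tag{7.1}$$

*Reduction to low frequencies.* By (A0), $g(\sigma)\le e^{-D_2/(2\sigma)}$ for small $\sigma$. Thus $s_n=D_2/(4K)$ satisfies $G((0,s_n))\le e^{-2K}$. Put
$$T=2\sqrt{\log n}/s_n\asymp(\log n)^\kappa,\qquad k(x)=\frac{\sin Tx}{\pi x},\qquad k_x=k(\cdot-x).$$
Convolution with $k$ is the orthogonal projection of $L^2$ onto the functions with spectrum in $[-T,T]$, and $\|k\|_2^2=T/\pi$. Every such function $w$ satisfies $w(x)=\langle w,k_x\rangle$, and so $\|w\|_\infty\le\sqrt T\|w\|_2$.

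For $f=f_{F,\sigma}$ with $\sigma\ge s_n$, set $\Delta=f-f_0$, $w=\Delta*k$ and $\eta=\|w\|_2$. From $|\hat f(\omega)|\le e^{-s_n^2\omega^2/2}$, (2.1) and $\kappa>1$, we get $\int_{|\omega|>T}|\hat\Delta|\le1/n$ for large $n$. Since $|\hat\Delta|\le2$, Fourier inversion and Plancherel's identity give
$$\|\Delta-w\|_\infty\le n^{-1},\qquad\|\Delta-w\|_2\le n^{-1/2}. \tag{7.2}$$

*The test.* Let $Y_i=k_{X_i}-f_0*k$, with average $\bar Y$. Put $\lambda=\sqrt{2T/n}$ and $E_n=\{\|\bar Y\|_2\le\lambda\}$. Since $\|Y_i\|_2^2\le4T/\pi$,
$$n\|\bar Y\|_2^2\le\frac{4T}\pi+\frac2n\sum_{i<j}\langle Y_i,Y_j\rangle.$$
Under $P_0$, the summands are centered and uncorrelated. Given $X_j$, the summand $\langle Y_i,Y_j\rangle$ is $Y_j(X_i)$ minus its mean, so its variance is at most $\|f_0\|_\infty\|Y_j\|_2^2\lesssim T$. As $4/\pi<2$, Chebyshev's inequality yields $P_0^n(E_n^c)\lesssim1/T\to0$.

Now suppose that $\eta\ge2\lambda$. Since $\int w\Delta=\eta^2$, on $E_n$ we have
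$$\frac1n\sum_iw(X_i)-\int wf=\langle w,\bar Y\rangle-\eta^2\le-\eta^2/2.$$
Moreover, $|w|\le\sqrt T\eta$, and (7.2) gives $\int w^2f\le\|f\|_\infty\eta^2\lesssim(1+\sqrt T\eta)\eta^2$.

Bernstein's inequality says that an average of $n$ i.i.d. variables, bounded in absolute value by $H$ and with variance at most $V$, falls at least $x$ below its mean with probability at most $\exp(-nx^2/(2V+2Hx))$. Under sampling from $f$, it gives
$$P_f^n(E_n)\le\exp\Big(-\frac{n\eta^2}{C(1+\sqrt T\eta)}\Big)\le e^{-T/C}\le e^{-2K}.$$
Here we used that the fraction increases with $\eta$, that $\sqrt T\lambda\to0$, and that $K=o(T)$.

*Conclusion.* Let $B_n=\{\sigma<s_n\}\cup\{\sigma\ge s_n,\ \eta\ge2\lambda\}$. By (7.1) and Fubini's theorem,
$$\mathrm E_0\big[1_{A_n\cap E_n}(\Pi\times G)(B_n\mid X_1,\dots,X_n)\big]\le4e^K\int_{B_n}P^n_{f_{F,\sigma}}(E_n)\,d(\Pi\times G)\le8e^{-K}\to0.$$
Outside $B_n$, (7.2) gives $\|\Delta\|_2\lesssim\sqrt{T/n}$ and $\|\Delta\|_\infty\lesssim T/\sqrt n$. With $a_n=(2\log n/c_0)^{1/\varpi}$, we also have
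$$\|\Delta\|_1=2\int(f_0-f)^+\le2\sqrt{2a_n}\,\|\Delta\|_2+2P_0(|X|>a_n)\lesssim\sqrt{a_nT/n}.$$
These are the asserted rates for $p=1,2,\infty$. The others follow by Hölder's inequality. ∎

### 7.2 Proof of Proposition 4.1

Suppose that (4.3) holds. The numbers $C_{0j}^{r_0/j}$ are bounded, so $\sum_j|f_0^{(j)}(x)/f_0(x)|^{r_0/j}$ converges at some $x$ with $f_0(x)>0$. At that point, $|f_0^{(j)}(x)|^{1/j}\to0$. The Taylor series at $x$ therefore defines an entire function that is $O(e^{\gamma|z|})$ for every $\gamma>0$. By analyticity, it agrees with $f_0$ on $\mathbb R$.

An entire function $f$ of exponential type at most $\gamma$ that is bounded on $\mathbb R$ satisfies $\sup_{\mathbb R}|f'|\le\gamma\sup_{\mathbb R}|f|$ [1, Theorem 11.1.2]. Letting $\gamma\downarrow0$ shows that $f_0$ is constant, which is impossible for a density. ∎

### 7.3 The N-IG prior without the integrability condition

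Let $f_0=\phi$, which satisfies (a)–(c), and let $F$ be an N-IG process with $\delta<2$. We claim that, for any $G$,
$$(\Pi\times G)\big(\mathrm{KL}(f_0;f_{F,\sigma})\le\varepsilon^2\big)\le\exp(-\varepsilon^{-1+o(1)})\qquad\text{as }\varepsilon\to0. \tag{7.3}$$

Put $R=\{|x|>2\sqrt{\log(1/\varepsilon)}\}$, so that $P_0(R)\le\varepsilon^2$ and $\alpha(R)=\varepsilon^{o(1)}$. On the event in (7.3), $\|\sqrt{f_{F,\sigma}}-\sqrt{f_0}\|_2\le\varepsilon$, and hence $F(R)/2\le\int_Rf_{F,\sigma}\le4\varepsilon^2$. So either $\xi(\mathbb R)\ge1/\varepsilon$ or $\xi(R)\le8\varepsilon$.

Apply the exponential Chebyshev inequality and (4.1), first with $v\equiv-1/2$ and then with $v=1_R\,\alpha(R)^2/(128\varepsilon^2)$. The two events have probabilities at most $e^{\alpha(\mathbb R)-1/(2\varepsilon)}$ and $e^{\alpha(R)-\alpha(R)^2/(16\varepsilon)}$. This proves (7.3).

For $\varepsilon=n^{-1/2}(\log n)^\psi$, the bound is $\exp(-n^{1/2-o(1)})$, far below the mass $e^{-Cn\varepsilon^2}$ required in [17]. The discrepancy comes from Lemma 5.3 there, which applies small-argument asymptotics to a Bessel function whose argument can be large. We do not know whether nearly parametric $L^p$-rates hold for the N-IG prior with no condition linking $\alpha$ to $f_0$.

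## References

1. Boas, R. P. (1954). *Entire Functions*. Academic Press.
2. Borwein, P. and Erdélyi, T. (1995). *Polynomials and Polynomial Inequalities*. Springer.
3. Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2014). "Posterior concentration rates for empirical Bayes procedures, with applications to Dirichlet process mixtures." arXiv:1406.4406.
4. Ferguson, T. S. (1983). "Bayesian density estimation by mixtures of normal distributions." In *Recent Advances in Statistics*, 287–302. Academic Press.
5. Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). "Convergence rates of posterior distributions." *Ann. Statist.*, 28: 500–531.
6. Ghosal, S. and van der Vaart, A. W. (2001). "Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities." *Ann. Statist.*, 29: 1233–1263.
7. Ghosal, S. and van der Vaart, A. W. (2007). "Posterior convergence rates of Dirichlet mixtures at smooth densities." *Ann. Statist.*, 35: 697–723.
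8. Giné, E. and Nickl, R. (2011). "Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$." *Ann. Statist.*, 39: 2883–2911.
9. Gorny, A. (1939). "Contribution à l'étude des fonctions dérivables d'une variable réelle." *Acta Math.*, 71: 317–358.
10. Ishwaran, H. and James, L. F. (2001). "Gibbs sampling methods for stick-breaking priors." *J. Amer. Statist. Assoc.*, 96: 161–173.
11. Kruijer, W., Rousseau, J. and van der Vaart, A. W. (2010). "Adaptive Bayesian density estimation with location-scale mixtures." *Electron. J. Stat.*, 4: 1225–1257.
12. Lijoi, A., Mena, R. H. and Prünster, I. (2005). "Hierarchical mixture modeling with normalized inverse-Gaussian priors." *J. Amer. Statist. Assoc.*, 100: 1278–1291.
13. Lo, A. Y. (1984). "On a class of Bayesian nonparametric estimates: I. Density estimates." *Ann. Statist.*, 12: 351–357.
14. Ma, Y., Wu, Y. and Yang, P. (2024). "On the best approximation by finite Gaussian mixtures." arXiv:2404.08913.
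15. Pitman, J. and Yor, M. (1997). "The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator." *Ann. Probab.*, 25: 855–900.
16. Rousseau, J. (2010). "Rates of convergence for the posterior distributions of mixtures of Betas and adaptive nonparametric estimation of the density." *Ann. Statist.*, 38: 146–180.
17. Scricciolo, C. (2012). "Adaptive Bayesian density estimation using Pitman-Yor or normalized inverse-Gaussian process kernel mixtures." arXiv:1210.8094. All statements and numbering above refer to this preprint. A journal version appeared in *Bayesian Anal.*, 9 (2014): 475–520.
18. Shen, W., Tokdar, S. T. and Ghosal, S. (2013). "Adaptive Bayesian multivariate density estimation with Dirichlet mixtures." *Biometrika*, 100: 623–640.
19. Zhang, C.-H. (2009). "Generalized maximum likelihood estimation of normal mixture densities." *Statist. Sinica*, 19: 1297–1318.
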